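# Local freeness of twisted conformal blocks for arbitrary finite groups and admissible levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takebe proved that the sheaf of coinvariants of the twisted $\mathfrak{sl}_N$ WZW model on elliptic curves stays locally free at the nodal curve when the inserted modules are integrable. We extend this to every admissible level and compute the rank. The extension is a special case of a theorem for any simple Lie algebra, finite twisting group and genus. At integer level, that theorem removes the Borel hypothesis from the propagation, factorization and local freeness theorems of Hong and Kumar.

## 1. Introduction

### 1.1 Previous results

Takebe's theorem [T, Theorem 6.1] concerns $\mathfrak{sl}_N$, genus one, the twisting group $\Gamma=(\mathbb Z/N)^2$, and integrable modules. The best related results that I know are the following.

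* **Integer level.** Extending [TUY] and [D], Hong and Kumar [HK1] proved propagation, factorization and local freeness for stable $\Gamma$-curves, assuming that $\Gamma$ stabilizes a Borel subalgebra. They ask whether this hypothesis can be removed, and Deshpande and Mukhopadhyay expect that it can [DM, Remark 1.3]. It fails for Takebe's group. For smooth curves, local freeness is known without it [HK1, Theorem C].
* **Non-integer admissible level.** The general theorem of [DGT] does not apply, since the vertex algebra is neither rational nor $C_2$-cofinite. Alekseev and Liu [AL] proved local freeness for untwisted ordinary modules in genus zero. In genus one, [AvEL] and [SYZ] treat the untwisted vacuum module; at these levels [SYZ] gives a vector bundle away from the discriminant.

### 1.2 Setting

Let $\mathfrak g$ be a complex simple Lie algebra with its normalized invariant form, and let a finite group $\Gamma$ act on $\mathfrak g$. Fix a Kac–Wakimoto admissible level
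$$k=-h^\vee+p/u,\qquad p,u>0,\quad \gcd(p,u)=1 .$$
The case $u=1$ is the case $k\in\mathbb Z_{\ge0}$.

Let $V^k$ be the universal affine vertex algebra, $I$ its maximal proper ideal, and $L_k=V^k/I$. The associated variety $X_k\subset\mathfrak g$ is the zero set of the image of $I$ in $V^k/t^{-2}\mathfrak g[t^{-1}]V^k=S(\mathfrak g)$. It is an $\operatorname{Aut}\mathfrak g$-stable cone of nilpotent elements, and $X_k=\{0\}$ if $u=1$ [A1].

A **$\Gamma$-curve** is a projective nodal curve $\Sigma$, possibly disconnected, with a generically free $\Gamma$-action. We require the stabilizer of each node to preserve the two branches and to act on their tangent lines by inverse characters.

Let $P$ be a smooth point. Its stabilizer $\Gamma_P$ is cyclic, say of order $m$. Choose a formal coordinate $t$ that is an eigenvector of $\Gamma_P$, and put
$$\mathfrak g_j=\{x: xt^j\text{ is }\Gamma_P\text{-invariant}\},\qquad \mathfrak l=\mathfrak g_0,\qquad \hat{\mathfrak g}_P=\mathfrak g((t))^{\Gamma_P}\oplus\mathbb CK .$$
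The cocycle is $\frac1m\operatorname{Res}(dA|B)$. Write $x[j]$ for the projection of $x$ to $\mathfrak g_j$, times $t^j$.

A **module** is a level $k$ representation $W=\bigoplus_{d\ge0}W_d$ on which $x[j]$ has degree $-j$. It is then a twisted $V^k$-module. We call it an **$L_k$-module** if $I$ acts by zero, and **ordinary** if it is finitely generated and all $W_d$ are finite-dimensional.

Consider a flat projective family $\pi:\Sigma\to S$ of $\Gamma$-curves, with $S$ of finite type over $\mathbb C$. Let $P_1,\dots,P_n$ be sections of the smooth locus, with constant stabilizers, disjoint orbits and chosen coordinates $t_i$. Assume that $D=\bigcup_i\Gamma P_i$ meets every irreducible component of every fibre. Given $L_k$-modules $M_i$ at the $P_i$, put $M=\bigotimes M_i$ and
$$\mathfrak g_{\rm out}=(\mathfrak g\otimes\pi_*\mathcal O_{\Sigma\setminus D})^\Gamma,\qquad \mathcal{CC}(M)=(M\otimes\mathcal O_S)/\mathfrak g_{\rm out}(M\otimes\mathcal O_S).$$
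This sheaf commutes with base change, because $\Sigma\setminus D$ is affine over $S$. Its dual is the sheaf of conformal blocks. For a single curve we write $CC_\Sigma(M)$.

We assume that $M_i$ is generated by a finite-dimensional subspace stable under $\mathfrak q_i\oplus\hat{\mathfrak g}_{P_i,>0}$, for some subalgebra $\mathfrak q_i\subset\mathfrak l_i$. For ordinary modules take $\mathfrak q_i=\mathfrak l_i$. For any highest weight module one can take a Borel subalgebra.

A **Higgs field** on $\Sigma_s$ is a section
$$\eta\in H^0(\Sigma_s,\mathfrak g\otimes\omega(D))^\Gamma\quad\text{with}\quad \operatorname{Res}_{P_i}\eta\perp\mathfrak q_i\ \text{ for all } i.$$
When all $\mathfrak q_i=\mathfrak l_i$, this means $\eta\in H^0(\mathfrak g\otimes\omega)^\Gamma$. Let $S^\circ$ be the locus where no nonzero Higgs field takes all its values in $X_k$.

### 1.3 New results

Call a point or node **allowed** if $u=1$, or if its stabilizer acts on $\mathfrak g$ by inner automorphisms.

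**Theorem A.** *The locus $S^\circ$ is open, and $\mathcal{CC}(M)$ is coherent on it. It is locally free near every $s\in S^\circ$ such that all nodes of $\Sigma_s$ are allowed.*

For $u=1$ both restrictions are vacuous. This answers the question of Hong and Kumar.

**Theorem B.** *Let $k\in\mathbb Z_{\ge0}$. For every action of $\Gamma$ on $\mathfrak g$, coinvariants of integrable highest weight modules on $\Gamma$-curves satisfy propagation of vacua and factorization. They form a vector bundle on the stack of stable pointed $\Gamma$-curves.*

For ordinary modules in genus zero with trivial $\Gamma$, there are no nonzero Higgs fields. So Theorem A also contains the local freeness theorem of [AL], in its Lie algebra form.

In Takebe's model, $\mathfrak g=\mathfrak{sl}_N$ and $\Sigma=\mathbb C^\times/q^{N\mathbb Z}$, which degenerates to an $N$-gon at $q=0$. Put $\varepsilon=e^{2\pi i/N}$, $\gamma=\operatorname{diag}(\varepsilon^{1-j})$ and $\beta=\sum_{j\in\mathbb Z/N}E_{j,j+1}$. As in [T, §2], equivariance means
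$$f(\varepsilon t)=\operatorname{Ad}\gamma\, f(t),\qquad f(qt)=\operatorname{Ad}\beta\, f(t).$$

Here admissibility means $\ell:=p-N\ge0$. The simple ordinary $L_k$-modules are the $L_k(\lambda)$, with $\lambda$ in the set $P_\ell$ of dominant integral weights of level $\ell$ [A2]. For $u>1$ they are not integrable. Let $J$ be the rotation $\Lambda_i\mapsto\Lambda_{i+1}$ of affine weights.

**Theorem C.** *At every admissible level, Takebe's sheaf $\mathcal{CC}(L_k(\lambda_1)\otimes\dots\otimes L_k(\lambda_n))$ is locally free, including along $q=0$. It is zero if $\gcd(u,N)>1$. If $uv\equiv1\pmod N$, its rank is*
$$\sum_{\nu\in P_\ell}\mathcal N_{\lambda_1,\dots,\lambda_n,\nu}^{\,J^v\nu}\;=\;\sum_g\big((-1)^{N-1}g^p\big)^{-v}\prod_{i=1}^n\chi_{\lambda_i}(g).$$
*Here $\mathcal N$ denotes the fusion multiplicities at the integer level $\ell$. The second sum runs over conjugacy classes of regular semisimple $g\in SL_N$ with $g^p$ scalar.*

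Section 8 shows that local freeness fails for general quotients of Weyl modules. I claim nothing outside $S^\circ$, or at nodes with outer monodromy when $u>1$.

The sewing strategy is that of [TUY, Lo, T]. Its formulation through identity elements in a module attached to the node is due to Damiolini, Gibney and Krashen [DGK]. Alekseev and Liu construct such elements for the ordinary part only, and caution that they need not exist in full. The main new step here is to construct them on the whole node module (§4), using Harish-Chandra bimodules.

## 2. Results used

**(F1) Twisted fields** [Li; BM, §3]. Put $z=t^m$. A smooth level $k$ representation carries fields $Y(a,z)$, $a\in V^k$, with $Y(x,z)=\sum_jx[j]t^{-j}z^{-1}$ for $x\in\mathfrak g$. For $r$ large, depending only on the conformal weights of $a$ and $b$, and for all $j\ge0$,
$$(z_1-z_2)^r[Y(a,z_1),Y(b,z_2)]=0,$$
$$Y(a_{(r-1-j)}b,z)=\tfrac1{j!}\,\partial_{z_1}^j\Big((z_1-z_2)^rY(a,z_1)Y(b,z_2)\Big)\Big|_{t_1=t_2=t}.\tag{1}$$
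Let $IW$ be the span of the coefficients of $Y(a,z)w$ for $a\in I$, $w\in W$. Then $W/IW$ is the maximal $L_k$-quotient of $W$.

**(F2) Sugawara operators.** For $\xi\in\mathbb C((z))\partial_z$ there is an operator $T(\xi)$ with $[T(\xi),A]=\xi(A)$ for all $A\in\mathfrak g((t))^{\Gamma_P}$.

A change of the coordinate $t$ is therefore implemented by an operator $c^{\deg}\exp T(\xi)$, with $\xi\in z^2\mathbb C[[z]]\partial_z$. This operator preserves every graded submodule, so $IW$ does not depend on $t$. In the same way, $\mathcal{CC}(M)$ is independent of the $t_i$ up to isomorphism.

**(F3) Complete reducibility.** *At an allowed point, an $L_k$-module whose graded pieces lie in the category $\mathcal O$ of $\mathfrak l$ is a direct sum of graded irreducible highest weight modules. Only finitely many highest weights can occur.*

For $u=1$ this is in [Li, §5], and the irreducible modules are exactly the integrable ones.

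For inner monodromy, $\hat{\mathfrak g}_P$ is isomorphic to the untwisted algebra $\hat{\mathfrak g}$, with $\hat{\mathfrak g}_{P,\ge0}$ a standard parabolic subalgebra [K, Chapter 8]. Li's $\Delta$-operator shows that this isomorphism matches the $L_k$-modules on the two sides [Li, §5]. The statement is then Arakawa's theorem [A2], applied to finitely generated submodules.

**(F4) Harish-Chandra bimodules.** These are the finitely generated $U(\mathfrak l)$-bimodules on which the adjoint action is a sum of finite-dimensional irreducible representations. The class is closed under subquotients, and under tensoring with finite-dimensional semisimple representations.

Let $\mathfrak m$ be a maximal ideal of the centre $\mathfrak Z$ of $U(\mathfrak l)$. Choose a Verma module $M_{\mathfrak l}(\lambda)$ killed by $\mathfrak m$, with $\langle\lambda+\rho,\alpha^\vee\rangle\notin\mathbb Z_{<0}$ for all positive roots $\alpha$. By Bernstein and Gelfand [BG, Theorem 5.9], *the functor*
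$$F=-\otimes_{U(\mathfrak l)}M_{\mathfrak l}(\lambda)$$
*from Harish-Chandra bimodules $X$ with $X\mathfrak m=0$ to category $\mathcal O$ is fully faithful.* The reductive case follows from the semisimple case by decomposing under the centre of $\mathfrak l$. The functor $F$ is right exact; we never assume it is left exact.

## 3. Propagation of null fields

The following lemma replaces the local nilpotence argument for which [HK1] needs a Borel subalgebra. The underlying principle is familiar from vertex algebras; compare [FS] and [T, Proposition 5.3].

**Lemma 3.1.** *Let $(\Sigma,P_1,\dots,P_n)$ be a pointed $\Gamma$-curve. Let $M$ be a multigraded space with commuting module structures at the $P_i$, and write $I_iM$ for $IM$ at $P_i$. Suppose that every irreducible component of $\Sigma$ meets an orbit $\Gamma P_i$ with $I_iM=0$. Then $I_jM\subset\mathfrak g_{\rm out}M$ for all $j$.*

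*Proof.* Choose a $\Gamma$-invariant rational function $z$ that is a local parameter of $\Sigma/\Gamma$ at the image of each $P_i$. By (F2) we may take $t_i=z^{1/m_i}$.

For each $P=\sigma P_i\in D$, transport the coordinate and the module structure by $\sigma$. This gives fields $Y_P(a,z)=Y_{P_i}(\sigma^{-1}a,z)$, written in the variable $t_P$. All these fields are mutually local, with the bound $r$ of (F1).

Let $\varphi$ be a functional on $M$ that kills $\mathfrak g_{\rm out}M$. Put
$$\Phi(a,w)=\big(\varphi(Y_P(a,z)w)\big)_{P\in D}\in\bigoplus_{P\in D}\mathbb C((t_P)).$$
Rational functions on $\Sigma$ embed in this space. Call $a$ *good* if each $\Phi(a,w)$ is a rational function, and its poles outside $D$ are bounded by a divisor on the normalization that does not depend on $w$.

The vacuum is good. For $x\in\mathfrak g$ and $f\in\mathcal O(\Sigma\setminus D)$ we have
$$\sum_{P\in D}\operatorname{Res}_Pf\,\Phi(x,w)\,dz=\varphi\Big(\sum_{\sigma\in\Gamma}\sigma(x\otimes f)\cdot w\Big)=0 .$$
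By the strong residue theorem (Serre duality), $\Phi(x,w)dz$ is a section of $\omega$ on $\Sigma\setminus D$. So $x$ is good.

Now let $a,b$ be good, with a common effective bound $B$. Consider
$$G=\Big((z_1-z_2)^r\varphi\big(Y_P(a,z_1)Y_{P'}(b,z_2)w\big)\Big)_{P,P'\in D}.$$
By locality, $G$ has a pole of order at most some $c$ in each variable.

Fix $P'$ and a power of the second variable. The corresponding coefficient of $G$ has the form $\sum_{j=0}^rz^j\Phi(a,w_j)$. It therefore lies in the finite-dimensional space $E$ of rational functions with poles bounded by $B+r(z)_\infty+cD$. By locality, the same holds with the variables exchanged.

Choose coefficient functionals $\lambda_i$ forming a basis of $E^*$, and let $e_i$ be the dual basis. Then $G=\sum e_i\otimes e_i'$, where $e_i'=(\lambda_i\otimes1)G\in E$. By (1),
$$\Phi(a_{(r-1-j)}b,w)=\tfrac1{j!}\sum_i(\partial_z^je_i)\,e_i'.$$
The poles of this function outside $D$ are bounded independently of $w$. Hence all products of good vectors are good, and so all of $V^k$ is good.

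If $a\in I$, the rational function $\Phi(a,w)$ has zero Laurent expansion at some point of each component. It therefore vanishes. So $\varphi$ kills every $I_jM$. ∎

Let $P_+$ and $P_-$ be the two branches at a node, with coordinates $t_\pm$ and algebras $\hat{\mathfrak g}_\pm$. Define $\mathfrak g_j$ using $P_+$. An element $x\in\mathfrak g_j$ gives operators $x_+[j]$ and $x_-[-j]$.

**Corollary 3.2.** *If $Q$ is an $L_k$-module for $\hat{\mathfrak g}_-$, then $Q^\vee=\bigoplus Q_d^*$, with the action $x_+[j]f=-f\circ x_-[-j]$, is an $L_k$-module for $\hat{\mathfrak g}_+$.*

*Proof.* The formula defines a module of level $k$. The pairing $Q^\vee\otimes Q\to\mathbb C$ is $\mathfrak g_{\rm out}$-invariant for the curve $\mathbb P^1$ with $t_+t_-=1$, on which the stabilizer of the node acts by rotations. By Lemma 3.1, $IQ^\vee$ pairs to zero with $Q$. ∎

## 4. The sewing element

All points and nodes in this section are allowed.

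For a module $W$, let $W'$ be the submodule generated by $W_0$. Let $W''$ be the largest graded submodule that vanishes in degree $0$. Thus $W''=0$ exactly when no nonzero vector of positive degree is killed by $\hat{\mathfrak g}_{P,>0}$.

An **HC module** is an $L_k$-module with a commuting, degree-preserving right action of $U(\mathfrak l)$ that makes every $W_d$ a Harish-Chandra bimodule. One example is the maximal $L_k$-quotient $\mathcal P$ of the module induced from $U(\mathfrak l)$.

**Proposition 4.1.** *For an HC module, $W=W'$ if and only if $W''=0$.*

*Proof.* Call $W$ *pure* if every nonzero HC subquotient is nonzero in degree $0$. A pure module satisfies both conditions. Purity is preserved by subquotients and extensions. We assume one of the two conditions and prove purity.

*Step 1: $W\mathfrak m=0$ for a maximal ideal $\mathfrak m\subset\mathfrak Z$.* We first show that every HC module killed by $\mathfrak m$ satisfies
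$$W=W'\oplus W''.\tag{2}$$

The module $FW$ is an $L_k$-module whose graded pieces lie in $\mathcal O$. By (F3), $FW=(FW)'\oplus(FW)''$. By (F4), the projection onto $(FW)'$ is $F(e)$ for a unique graded idempotent bimodule endomorphism $e$ of $W$.

The action maps $\mathfrak g_j\otimes W_d\to W_{d-j}$ are bimodule maps. Since $F$ is faithful, $e$ commutes with them, and $e$ is the identity on $W_0$. Hence $W'\subset eW$ and $(1-e)W\subset W''$.

By right exactness $F(eW/W')=0$, so $eW=W'$. The module $F(W'')$ vanishes in degree $0$, so it maps into $(FW)''$. Thus $F$ kills the map $e:W''\to W$, and so $eW''=0$. This proves (2).

By (2), either of our conditions gives $W''=0$. Every HC submodule $U$ then has $U''=0$, so $U=U'$ by (2). Hence $W$ is pure.

*Step 2: $W\mathfrak m^s=0$ for some $s$.* Suppose $W=W'$. Then $W/W\mathfrak m$ is pure by Step 1. Each $W\mathfrak m^j/W\mathfrak m^{j+1}$ is a quotient of a finite sum of copies of it, so $W$ is pure.

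Suppose $W''=0$. Write $W[\mathfrak m^j]$ for the submodule killed by $\mathfrak m^j$. Then $W[\mathfrak m]$ is pure by Step 1. Generators of $\mathfrak m^j$ embed $W[\mathfrak m^{j+1}]/W[\mathfrak m^j]$ in a finite sum of copies of $W[\mathfrak m]$. Again $W$ is pure.

*Step 3: the general case.* The bimodule $A=\mathcal P_0$ is a quotient algebra of $U(\mathfrak l)$. The degree $0$ part of any $L_k$-module is an $A$-module. Conversely, an $A$-module $E$ is the degree $0$ part of $\mathcal P\otimes_{U(\mathfrak l)}E$.

By Duflo's theorem, each primitive ideal of $U(\mathfrak l)$ is the annihilator of a simple highest weight module. So by (F3), $A$ has finitely many primitive ideals. Their intersection is nilpotent, because $U(\mathfrak l)$ is a Noetherian Jacobson ring. Hence $\mathfrak Z$ has finite-dimensional image in $A$.

As a right module, $W_0$ is a quotient of $A\otimes E$, where $E$ is a finite-dimensional ad-stable generating subspace. By Kostant's theorem, being killed by an ideal of finite codimension in $\mathfrak Z$ is preserved by tensoring with a finite-dimensional module (see [BG, §2]). So $W_0\mathfrak a=0$ for some ideal $\mathfrak a\subset\mathfrak Z$ of finite codimension.

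Under either of our conditions, this gives $W\mathfrak a=0$. The Chinese remainder theorem now reduces the claim to Step 2. ∎

At a node, let $\tilde Z$ be the $\hat{\mathfrak g}_+\oplus\hat{\mathfrak g}_-$-module of level $(k,k)$ induced from the trivial representation of
$$\mathfrak p_{\rm node}=\hat{\mathfrak g}_{+,>0}\oplus\hat{\mathfrak g}_{-,>0}\oplus\mathfrak l_{\rm diag}.$$
The **node module** is
$$Z=\tilde Z/(I_+\tilde Z+I_-\tilde Z)=\bigoplus_{d,e\ge0}Z_{d,e}.$$
Denote its generator by $\mathbf 1$. Regard the action of $\mathfrak l_-$ as a right action. By the PBW theorem, each $Z_{*,e}$ is an HC module for $\hat{\mathfrak g}_+$, generated by $Z_{0,e}$.

**Proposition 4.2.** *There are $\omega_d\in Z_{d,d}$, with $\omega_0=\mathbf 1$ and $\omega_d=0$ for $d<0$, such that*
$$x_+[j]\,\omega_d+x_-[-j]\,\omega_{d-j}=0\qquad(j,d\in\mathbb Z,\ x\in\mathfrak g_j).\tag{3}$$

*Proof.* Let $Q=Z_{0,*}$. It is an $L_k$-module for $\hat{\mathfrak g}_-$, generated by $\mathbf 1$, with a commuting action of $\mathfrak l_+$. Define $H=\bigoplus H_{d,e}$ by
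$$H_{d,e}=\operatorname{Hom}_{\mathfrak l_+}(Q_d,Q_e),\qquad x_-[j]f=x_-[j]\circ f,\qquad x_+[j]f=-f\circ x_-[-j].$$
Clearly $I_-H=0$. Functionals on $Q_e$ give maps $H_{*,e}\to Q^\vee$ that separate points, so $I_+H=0$ by Corollary 3.2.

Put $E_d=U(\hat{\mathfrak g}_{-,<0})_d$. The subspace $E_d\mathbf 1$ generates $Q_d$ over $\mathfrak l_+$, so restriction embeds $H_{d,e}$ in $E_d^*\otimes Q_e$. For $x\in\mathfrak l$ and $y\in E_d$, the relation $x_-\mathbf 1=-x_+\mathbf 1$ gives
$$(x_+f)(y\mathbf 1)=-f([x,y]\mathbf 1)+x_+\big(f(y\mathbf 1)\big).$$
So this embedding is a bimodule map, and $H_{*,e}$ is an HC module.

The vector $\mathrm{id}_{Q_0}$ is killed by $\mathfrak p_{\rm node}$. Hence there is a homomorphism $\psi:Z\to H$ with $\psi(\mathbf 1)=\mathrm{id}_{Q_0}$. Evaluation at $\mathbf 1$ is an injective map $H_{0,*}\to Q$, and its composite with $\psi$ is the identity of $Q$. So $\psi:Z_{0,e}\to H_{0,e}$ is bijective for every $e$.

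Now apply Proposition 4.1 in both directions.

* The module $Z_{*,e}$ is generated in degree $0$, so $Z_{*,e}''=0$. Hence $\psi$ is injective.
* An element of $H_{d,e}$ killed by $\hat{\mathfrak g}_{+,>0}$ vanishes on $(\hat{\mathfrak g}_{-,<0}Q)_d$, which equals $Q_d$ when $d>0$. So $H_{*,e}''=0$, and $H_{*,e}$ is generated in degree $0$. Hence $\psi$ is surjective.

Set $\omega_d=\psi^{-1}(\mathrm{id}_{Q_d})$. Equation (3) follows from the definition of the two actions on $H$. ∎

## 5. Factorization and sewing

We use a standard induction formula. Suppose $D$ meets every component of a $\Gamma$-curve, and mark some further orbits of smooth points. Let $\mathfrak L$ be the sum of their loop algebras, and $\tilde{\mathfrak g}_{\rm out}$ the enlarged algebra of global functions.

Let $\mathfrak p$ be a subalgebra with $\mathfrak L_{>0}\subset\mathfrak p\subset\mathfrak L_{\ge0}$, and let $\mathfrak a\subset\tilde{\mathfrak g}_{\rm out}$ be its preimage. The complement of $D$ is affine, so $\tilde{\mathfrak g}_{\rm out}/\mathfrak a=\mathfrak L/\mathfrak p$. For a $\mathfrak p/\mathfrak L_{>0}$-module $E$, the PBW theorem then gives $M\otimes\operatorname{Ind}_{\mathfrak p}E\cong\operatorname{Ind}_{\mathfrak a}^{\tilde{\mathfrak g}_{\rm out}}(M\otimes E)$. Hence
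$$H_0(\tilde{\mathfrak g}_{\rm out},M\otimes\operatorname{Ind}_{\mathfrak p}E)=H_0(\mathfrak a,M\otimes E).\tag{4}$$

**Proposition 5.1.** *Let $\Sigma$ and $M$ be as in §1.2, over a point.*

1. *Let $P\notin D$ be a smooth point, and let $L_P$ be the maximal $L_k$-quotient of the module induced from the trivial $\mathfrak l$-module. Then $CC_\Sigma(M)\cong CC_\Sigma(M\otimes L_P)$.*
2. *Let $\tilde\Sigma$ be the normalization of $\Sigma$ along some orbits of nodes. Let $\mathbf Z$ be the tensor product of the node modules, one for each such orbit. Then $w\mapsto w\otimes\mathbf 1$ induces an isomorphism $CC_\Sigma(M)\cong CC_{\tilde\Sigma}(M\otimes\mathbf Z)$.*

*Proof.* Apply (4) with $E=\mathbb C$. Take $\mathfrak p=\mathfrak L_{\ge0}$ in the first case, and $\mathfrak p=\bigoplus\mathfrak p_{\rm node}$ in the second. In both cases $\mathfrak a=\mathfrak g_{\rm out}(\Sigma)$. Lemma 3.1 lets us replace the induced module by its maximal $L_k$-quotient. ∎

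Let $R=\mathbb C[q]/(q^r)$. The standard smoothing $\Sigma_R$ of $\Sigma$ is the constant deformation away from the nodes. Its completed local ring at each node is $R[[t_+,t_-]]/(t_+t_--q)$, glued by $t_\mp=q/t_\pm$. The coordinates are transported along each orbit, so $\Gamma$ acts on $\Sigma_R$ (see [Lo; HK1, §8]).

**Proposition 5.2.** *If all nodes of $\Sigma$ are allowed, then $CC_{\Sigma_R}(M)$ is a free $R$-module.*

*Proof.* Let $\tilde\Sigma$ be the full normalization. An element $A\in\mathfrak g_{\rm out}(\Sigma_R)$ restricts to an element of $\tilde{\mathfrak g}_{\rm out}\otimes R$.

At a node, $A$ is a sum of terms $xt_+^at_-^b$ with $x\in\mathfrak g_{a-b}\otimes R$. Such a term acts on $Z\otimes R$ by
$$q^bx_+[a-b]+q^ax_-[b-a].$$
By (3), it kills $\sum_dq^d\omega_d$. Tensoring with these vectors therefore defines an $R$-linear map
$$CC_{\Sigma_R}(M)\longrightarrow CC_{\tilde\Sigma}(M\otimes\mathbf Z)\otimes R .$$

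By Proposition 5.1, this map is an isomorphism modulo $q$. It is surjective because $q$ is nilpotent, and it splits because the target is free. Its kernel then vanishes modulo $q$, and so is zero. ∎

## 6. Proofs of Theorems A and B

**Coherence.** We use the usual method of symbols. Let $S=\operatorname{Spec}R$, and put $\mathfrak L=\bigoplus_i(\mathfrak g\otimes R((t_i)))^{\Gamma_{P_i}}$. Let $\mathfrak p\subset\mathfrak L$ consist of the regular elements with constant terms in $\mathfrak q_i\otimes R$.

The module $\mathcal H=\mathfrak L/(\mathfrak p+\mathfrak g_{\rm out})$ is a quotient of $(\mathfrak g\otimes R^1\pi_*\mathcal O(-D))^\Gamma$, so it is finitely generated. By Serre duality, the dual of its fibre at $s$ is the space of Higgs fields on $\Sigma_s$.

Filter $M\otimes R$ by the number of currents applied to the finite-dimensional generating subspace. The algebra $\mathfrak p$ preserves this filtration. So $\operatorname{gr}\mathcal{CC}(M)$ is finitely generated over $\operatorname{Sym}_R\mathcal H$. On $\operatorname{gr}(M\otimes R)$, the field $Y(x,z)$ at $P_i$ acts by a Laurent series $\bar Y(x,z)$ with coefficients in $\mathfrak L/\mathfrak p$.

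Induction using (1) gives two facts:

* The field of a monomial in $r$ currents raises the filtration by at most $r$.
* The field of $x_1[-1]\cdots x_r[-1]|0\rangle$ has symbol $\prod_j\bar Y(x_j,z)$.

Let $a\in I$ have conformal weight $r$ and image $f_a\in S^r(\mathfrak g)$. Every monomial of $a$ that is not of the second kind has fewer than $r$ currents. Hence the coefficients of $f_a(\bar Y(\cdot,z))$ kill $\operatorname{gr}\mathcal{CC}(M)$.

These coefficients vanish at a Higgs field $\eta$ exactly when $f_a(\eta/dz)$ has zero expansion at $P_i$. Since $D$ meets every component, their common zeros, for all $a$ and $i$, are the Higgs fields with values in $X_k$.

Let $\mathcal B$ be the graded quotient of $\operatorname{Sym}_R\mathcal H$ by these coefficients. The image of $\operatorname{Proj}\mathcal B\to S$ is closed and equals $S\setminus S^\circ$. So $S^\circ$ is open, and $\mathcal B$ is finite over it. Therefore $\operatorname{gr}\mathcal{CC}(M)$, and hence $\mathcal{CC}(M)$, is coherent on $S^\circ$.

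**Smooth fibres.** Suppose that $S=S^\circ$ is smooth and affine, and that $\pi$ is smooth. Lift a vector field $\theta$ on $S$ to a $\Gamma$-invariant vector field $\tilde\theta$ on the affine variety $\Sigma\setminus D$. Near $P_i$ write $\tilde\theta=\theta+\xi_i$, with $\xi_i\in R((z_i))\partial_{z_i}$.

The operator $\nabla_\theta=\theta+\sum_iT(\xi_i)$ satisfies $[\nabla_\theta,A]=\tilde\theta(A)$ for $A\in\mathfrak g_{\rm out}$. So it descends to $\mathcal{CC}(M)$. Thus $\mathcal{CC}(M)$ is a coherent sheaf that locally admits a connection, and it is therefore locally free.

**Nodal fibres.** We may treat the connected components of $\Sigma/\Gamma$ separately. Étale locally near $s$, add auxiliary orbits of sections, including all ramified smooth points, so that the family becomes stable. No modules are inserted at these points.

Stable pointed $\Gamma$-curves form a smooth Deligne–Mumford stack in which smooth curves are dense [ACV, BR]. By base change and (F2), we may assume that $S=S^\circ$ is a smooth irreducible étale chart of this stack.

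The standard smoothings of $\Sigma_s$ define an arc $\operatorname{Spec}\mathbb C[[q]]\to S$ centred at $s$. Every node has equation $t_+t_-=q$, so the generic point of the arc lies in the locus of smooth curves. The pullback of $\mathcal{CC}(M)$ to the arc is finitely generated. By Proposition 5.2 it is free modulo every power of $q$, so it is free.

Hence the fibre dimension at $s$ equals the rank on the locus of smooth curves, which is the generic rank. A coherent sheaf on an integral scheme is free near any point where its fibre dimension equals its generic rank. This proves Theorem A. ∎

**Proof of Theorem B.** Let $u=1$. In Proposition 5.1(1), $L_P$ is the integrable module with trivial degree $0$ part, whenever such a module exists. This is propagation of vacua.

The node module $Z$ is integrable for both actions, so it is a direct sum of tensor products $L_+\otimes L_-$ of irreducible modules. By its universal property, the multiplicity of $L_+\otimes L_-$ is $\dim(L_{+,0}\otimes L_{-,0})^{\mathfrak l}$. So $Z=\bigoplus_LL\otimes L^\vee$, and Proposition 5.1(2) is the factorization theorem.

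Finally, propagation lets us insert vacuum modules locally on the stack, so that $D$ meets every component. Since $X_k=\{0\}$ and every node is allowed, Theorem A applies everywhere. ∎

## 7. Proof of Theorem C

On every fibre of Takebe's family, $H^0(\omega)$ is spanned by the invariant form $dt/t$, and $\mathfrak g^\Gamma=0$. So there are no nonzero Higgs fields. The action of $\Gamma$ on $\mathfrak g$ is inner. Takebe's analytic family is locally a pullback of the algebraic one, so Theorem A gives local freeness. It remains to compute the fibre at $q=0$.

Let $\mathrm{Pr}$ be the set of highest weights, modulo $\delta$, of irreducible highest weight $L_k$-modules. By [A2], these are the admissible weights $\mu$ of level $k$ whose integral root system $\Delta(\mu)$ is conjugate, under the extended affine Weyl group, to
$$\Delta(k\Lambda_0)=\{\alpha+uj\delta:\ \alpha\text{ a root of }\mathfrak g,\ j\in\mathbb Z\}.$$

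**Step 1: the node module.** At a node, $\mathfrak l$ is the Cartan subalgebra $\mathfrak h$. Identify $\hat{\mathfrak g}_+$ with $\hat{\mathfrak g}$ by $E_{i,i+1}t\mapsto e_i$ and $E_{i+1,i}t^{-1}\mapsto f_i$, for $i\in\mathbb Z/N$. Then $E_{ii}-E_{i+1,i+1}$ acts as $\alpha_i^\vee-k/N$.

The space $Z_{0,0}$ is a quotient of $S(\mathfrak h)$ and is killed by $\hat{\mathfrak n}_+$. It therefore lies in a module over the Zhu algebra of $L_k$. By [AvE, Theorem 3.4], this algebra is a finite product of primitive quotients of $U(\mathfrak g)$, attached to admissible weights. So the centre of $U(\mathfrak g)$ acts semisimply on $Z_{0,0}$, with regular characters.

The centre acts through the Harish-Chandra homomorphism, which is étale over regular characters. Hence $\mathfrak h$ acts semisimply on $Z_{0,0}$. By (F3) and Corollary 3.2,
$$Z=\bigoplus_{\mu\in\mathrm{Pr}}L(\mu)\otimes L(\mu)^\vee .$$

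**Step 2: the fibre.** Restrict to one component $\mathbb P^1$ of the $N$-gon. The gluing condition is $f(0)=\operatorname{Ad}\beta\,f(\infty)$, and $\operatorname{Ad}\beta\,E_{ii}=E_{i-1,i-1}$. By Proposition 5.1, the fibre is
$$\bigoplus_{\mu\in\mathrm{Pr}}CC_{\mathbb P^1}\big(L(\mu)\otimes M\otimes L(J\mu)^\vee\big),$$
where the coinvariants are taken for the group $\mathbb Z/N$.

By Lemma 3.1 and (F3), we may keep $L(\mu)$, replace each $M_i$ by its Weyl module, and replace $L(J\mu)^\vee$ by its Verma module. Let $V=\bigotimes V_{\lambda_i}$ be the evaluation module of $\hat{\mathfrak g}$ at the marked points. Put
$$c(\mu,\mu')=\dim H_0(\hat{\mathfrak n}_-,L(\mu)\otimes V)_{\mu'} .$$
By (4),
$$\text{rank}=\sum_{\mu\in\mathrm{Pr}}c(\mu,J\mu).\tag{5}$$
Conjugation by $\beta$ preserves the isomorphism class of $V$, so $c(J\mu,J\mu')=c(\mu,\mu')$.

**Step 3: non-integral reflections.** Suppose $\mu\in\mathrm{Pr}$ and $\mu(\alpha_i^\vee)\notin\mathbb Z$. Then $s_i\cdot\mu\in\mathrm{Pr}$, and we claim that
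$$c(s_i\cdot\mu,s_i\cdot\mu')=c(\mu,\mu').\tag{6}$$

Use the grading of $\hat{\mathfrak g}$ in which $f_i$ has degree $0$ and the other $f_j$ have degree $1$. Now $\mathfrak l=\mathfrak{sl}_2+\mathfrak h$. With $\mathcal P$ as in §4, (F3) gives $\mathcal P\otimes_{U(\mathfrak l)}M_{\mathfrak l}(\mu)=L(\mu)$, and likewise for $s_i\cdot\mu$.

Let $\mathfrak m\subset\mathfrak Z$ be the common central character of $\mu$ and $s_i\cdot\mu$. Consider the bimodule
$$X=H_0\big(\hat{\mathfrak g}_{<0},(\mathcal P/\mathcal P\mathfrak m)\otimes V\big).$$
Then $c(\mu,\mu')$ is the dimension of the $\mu'$-weight space in the $f_i$-coinvariants of $X\otimes_{U(\mathfrak l)}M_{\mathfrak l}(\mu)$. The same holds for $s_i\cdot\mu$.

For an irreducible finite-dimensional $\mathfrak l$-module $E$,
$$E\otimes M_{\mathfrak l}(\mu)=\bigoplus_{\xi\in\operatorname{wt}E}M_{\mathfrak l}(\mu+\xi),\qquad E\otimes M_{\mathfrak l}(s_i\cdot\mu)=\bigoplus_{\xi\in\operatorname{wt}E}M_{\mathfrak l}(s_i\cdot(\mu+\xi)).$$
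By non-integrality, the summands in each sum are simple and have distinct central characters.

By (F4), $E\otimes U(\mathfrak l)/U(\mathfrak l)\mathfrak m$ is thus a direct sum of simple bimodules $X_\xi$, distinguished by their left central characters. Tensoring with $X_\xi$ sends $M_{\mathfrak l}(\mu)$ to $M_{\mathfrak l}(\mu+\xi)$, and $M_{\mathfrak l}(s_i\cdot\mu)$ to $M_{\mathfrak l}(s_i\cdot(\mu+\xi))$.

The bimodule $X$ is a quotient of a sum of bimodules $E\otimes U(\mathfrak l)/U(\mathfrak l)\mathfrak m$. So it is a direct sum of bimodules $X_\xi$. This proves (6).

**Step 4: the contributing weights.** If $c(\mu,J\mu)\ne0$, then $J\mu-\mu$ is integral. So the numbers $\langle\mu+\rho,\alpha_i^\vee\rangle$ all have the same class $a$ modulo $\mathbb Z$, and $Na\equiv p/u$.

A real root of height $h$ lies in $\Delta(\mu)$ exactly when $ha\in\mathbb Z$. The system $\Delta(\mu)$ contains a root with finite part $\alpha_1$, and its height is $1$ modulo $N$. So the order of $a$ is prime to $N$. It therefore equals the order of $Na$, which is $u$. In particular, the rank is zero unless $\gcd(u,N)=1$.

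Assume $\gcd(u,N)=1$. Then $\Delta(\mu)$ consists of the real roots of height divisible by $u$. Its simple roots are
$$\theta_i=\alpha_{ui}+\alpha_{ui+1}+\dots+\alpha_{ui+u-1}\qquad(i\in\mathbb Z/N),$$
and their sum is $u\delta$. The weights in $\mathrm{Pr}$ with this root system are the $\mu_\nu$, $\nu\in P_\ell$, defined by
$$\langle\mu_\nu+\rho,\theta_i^\vee\rangle=\langle\nu+\rho,\alpha_i^\vee\rangle .$$
Since $ui-1\equiv u(i-v)\pmod N$, we have $J\mu_\nu=\mu_{J^v\nu}$.

**Step 5: reduction to ordinary modules.** Let $y$ be the extended affine permutation with $y(i)=ui$ for $1\le i\le N$ and $y(i+N)=y(i)+N$. The simple roots of $\Delta(k\Lambda_0)$ are
$$\alpha_0+(u-1)\delta,\ \alpha_1,\ \dots,\ \alpha_{N-1},$$
and $y$ sends them to $\theta_0,\dots,\theta_{N-1}$. Hence $\mu_\nu=y\cdot\hat\nu$, where $\hat\nu$ is the highest weight of the ordinary module $L_k(\nu)$.

The element $y$ makes no positive root of $\Delta(k\Lambda_0)$ negative. So in a reduced expression for $y$, each simple reflection is non-integral for the weight to which it is applied. By (6) and invariance under $J$,
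$$c(\mu_\nu,\mu_{\nu'})=c(\hat\nu,\hat\nu').$$

By Lemma 3.1 and (4), now with trivial group, $c(\hat\nu,\hat\nu')$ is the dimension of the untwisted genus zero coinvariants of
$$L_k(\nu),\ L_k(\lambda_1),\ \dots,\ L_k(\lambda_n),\ L_k(\nu')^\vee .$$
By [AL], this dimension is computed by the fusion rules of ordinary modules. By Creutzig's theorem [C], for simply laced $\mathfrak g$ these are the fusion rules at the integer level $\ell$. So $c(\hat\nu,\hat\nu')=\mathcal N^{\nu'}_{\lambda_1,\dots,\lambda_n,\nu}$, and (5) gives the first formula of Theorem C.

That formula is the trace of $J^{-v}\lambda_1\cdots\lambda_n$ on the level $\ell$ fusion ring. The characters of this ring are the evaluations at the classes $g$ in the statement [Be]. The operator $J$ is fusion with $\operatorname{Sym}^\ell\mathbb C^N$. If $g$ has eigenvalues $g_i$, the character of this representation at $g$ is
$$\sum_i\frac{g_i^{\,p-1}}{\prod_{j\ne i}(g_i-g_j)}=(-1)^{N-1}g^p .$$
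This gives the second formula. ∎

**Remark.** For $u=1$ the rank can also be approached by the gauge transformation of [HK2, §3]. That transformation lies in the loop group of the adjoint group, and in this model it changes an inserted module by a diagram rotation. This accounts for the factor $J$, which does not appear in the arXiv statement of [HK2]. The factor cannot be dropped: for one vacuum module the rank is at most $1$ by [T, Proposition 4.2], whereas the untwisted genus one Verlinde number is $|P_k|$.

## 8. Two examples

**The $L_k$-module hypothesis cannot be omitted.** Takebe proves coherence for all quotients of Weyl modules, but local freeness fails in that generality.

Take $k=0$, one marked point, and the module $I\subset V^0$. It is generated by the singular vectors $\mathfrak g[-1]|0\rangle$, so it is a quotient of the Weyl module of the adjoint representation. By [T, Lemma 3.1], $V^0\cong U(\mathfrak g_{\rm out})$ on every fibre, and $I$ corresponds to the augmentation ideal. Hence
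$$CC(I)=\mathfrak g_{\rm out}/[\mathfrak g_{\rm out},\mathfrak g_{\rm out}].$$

For $q\ne0$ this is zero, because $\mathfrak g_{\rm out}$ is the algebra of sections of a bundle of simple Lie algebras on an affine curve. For $q=0$ it is nonzero, because evaluation at the node maps $\mathfrak g_{\rm out}$ onto the abelian algebra $\mathfrak h$.

**Theorem A applies beyond genus one when $u>1$.** Take $N=2$ and ordinary modules. Glue two of Takebe's smooth curves along a free orbit, with a marked orbit on each. The quotient curve has genus two.

On the first component, a Higgs field has the form $\sum_{a=1}^3c_a\sigma_a\sqrt{\wp-e_a}\,dz$, where the $\sigma_a$ are the Pauli matrices. On the second it has the same form, with $-c_a$ and $e_a'$ in place of $c_a$ and $e_a$. It is nilpotent only if
$$\sum c_a^2=\sum c_a^2e_a=\sum c_a^2e_a'=0 .$$
For two general elliptic curves this forces $c=0$. So this nodal curve and all its small deformations lie in $S^\circ$, at every admissible level.
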